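\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newcommand{\inp}[2]{\langle #1,\,#2\rangle}
\newcommand{\C}{\mathbb C}
\newcommand{\B}{\mathbb B_d}
\newcommand{\U}{\mathcal U}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Kernels quasi-invariant under the unitary group]{A short proof of the classification of kernels quasi-invariant under the unitary group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\U(d)$ be the unitary group of $\C^d$. Ghara, Kumar, Misra and Pramanick classified the non-negative definite kernels on the unit ball that are quasi-invariant under $\U(d)$ with an irreducible multiplier of dimension at most $d$. We give a short proof of their theorem and of its converse. The multiplier is identified by counting the rearrangements of one vector and noting that the solutions of $u^m=I$ do not form a group when $|m|,d\geq 2$. The conditions for non-negativity follow from Euler's identity. No Lie algebras, highest weights or dimension formulas are used.
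\end{abstract}

\maketitle

\section{Introduction}

Let $\B$ be the open unit ball of $\C^d$ and $\U(d)$ be the unitary group of $\C^d$. Vectors are columns, $e_1,\ldots,e_d$ is the standard basis, and $\inp zw=\sum_j z_j\bar w_j$. We write $X^\dagger$ for the transpose of a matrix $X$ and $X^*$ for its adjoint. Representations are continuous.

A \emph{kernel} is a function $K:\B\times\B\to\mathcal M_n(\C)$, holomorphic in the first variable and anti-holomorphic in the second, with $K(z,w)^*=K(w,z)$. It is \emph{non-negative definite} if
\[
\sum_{i,j}\inp{K(w^{(i)},w^{(j)})\xi^{(j)}}{\xi^{(i)}}\geq 0
\]
for all finite families of points $w^{(i)}\in\B$ and vectors $\xi^{(i)}\in\C^n$.

\begin{defn}
Let $c:\U(d)\to\U(n)$ be a representation. A kernel $K$ is \emph{quasi-invariant with multiplier $c$} if
\[
K(uz,uw)=c(u)K(z,w)c(u)^*,\qquad u\in\U(d),\ z,w\in\B.
\]
\end{defn}

Such kernels arise from commuting $d$-tuples of operators $\boldsymbol T$ that are unitarily equivalent to $u\cdot\boldsymbol T$ for every $u\in\U(d)$. The scalar case was studied in \cite{CY}, and on bounded symmetric domains in \cite{GKP}. The matrix case was taken up by Ghara, Kumar, Misra and Pramanick \cite{GKMP}. Their classification theorem \cite[Theorem 5.7]{GKMP} concerns non-negative definite $K$ and irreducible $c$. It says that $1<n<d$ is impossible, and that for $n=d$ the kernel is, after a unitary change of basis, one of
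\begin{gather}
\sum_{\ell=1}^\infty(a_{\ell,1}-a_{\ell,2})\inp zw^{\ell-1}\bar wz^\dagger+\sum_{\ell=0}^\infty a_{\ell,2}\inp zw^\ell I_d,\tag{$\sharp$}\label{one}\\
\sum_{\ell=1}^\infty(a_{\ell,1}-a_{\ell,2})\inp zw^{\ell-1}zw^*+\sum_{\ell=0}^\infty a_{\ell,2}\inp zw^\ell I_d,\tag{$\sharp\sharp$}\label{two}
\end{gather}
with explicit inequalities on the real coefficients. The number $a_{0,1}$ does not appear in these series, and we always put $a_{0,1}=a_{0,2}$.

The proof in \cite{GKMP} has two parts. The multipliers are found from the highest weight classification and the Weyl dimension formula, by two inductions on $d$. A shorter route, recorded there and due to Kor\'anyi, Narayanan, Khare and Varughese, uses the simplicity of $\mathfrak{su}(d)$ and the description of its automorphisms by the Dynkin diagram. With either route, the inequalities are obtained by computing the reproducing kernels of four spaces of vector-valued polynomials and applying a matrix version of a criterion of Faraut and Kor\'anyi \cite{FK}.

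Here both parts are replaced by direct arguments, and no result of \cite{GKMP} is assumed. From representation theory we need Schur's lemma and the following two facts \cite[Chapter II]{BtD}.
\begin{enumerate}
\item[(A)] A finite dimensional unitary representation of the torus $\mathbb T^d$ is a direct sum of characters $t\mapsto t^\mu=t_1^{\mu_1}\cdots t_d^{\mu_d}$, $\mu\in\mathbb Z^d$.
\item[(B)] Two finite dimensional unitary representations of a compact group with the same character are unitarily equivalent.
\end{enumerate}

In Section 2, we split a kernel into homogeneous parts and find their form. This is the stabilizer argument of \cite[Section 3]{GKMP}, made shorter by applying it to one degree at a time. In Section 3, we obtain the inequalities as the two eigenvalues of one operator. In Section 4, we identify the multiplier and prove the classification, which is Theorem \ref{main}. In Sections 2 and 3 we assume that $d\geq2$.

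\section{Homogeneous parts of a quasi-invariant kernel}

Let $K$ be a kernel such that $K(\lambda z,\lambda w)=K(z,w)$ for $\lambda\in\mathbb T$. Its Taylor series then involves only the monomials $z^\alpha\bar w^\beta$ with $|\alpha|=|\beta|$. Thus $K=\sum_{\ell\geq0}K_\ell$, locally uniformly, where the polynomial $K_\ell$ collects the terms with $|\alpha|=|\beta|=\ell$.

\begin{lemma}\label{parts}
The kernel $K$ is non-negative definite if and only if every $K_\ell$ is.
\end{lemma}

\begin{proof}
Sums of non-negative definite kernels are non-negative definite. In the other direction, with normalized measure on $\mathbb T$,
\[
\inp{K_\ell(z,w)\xi}{\eta}=\int_{\mathbb T}\!\int_{\mathbb T}\inp{K(\lambda z,\tau w)\,\tau^\ell\xi}{\lambda^\ell\eta}\,d\lambda\,d\tau .
\]
Taking Riemann sums with the same nodes for $\lambda$ and $\tau$ expresses each quadratic form of $K_\ell$ as a limit of quadratic forms of $K$.
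\end{proof}

\begin{lemma}\label{shape}
A kernel quasi-invariant with multiplier $c(u)=\bar u$ has the form \eqref{one}. A kernel quasi-invariant with multiplier $c(u)=u$ has the form \eqref{two}.
\end{lemma}

\begin{proof}
Transposition interchanges the two multipliers and the two forms, so let $c(u)=u$. Taking $u=\lambda I_d$ shows that $K=\sum K_\ell$ as above, and comparing degrees shows that each $K_\ell$ is quasi-invariant. The constant $K_0$ commutes with $\U(d)$, so it is a real scalar.

Let $\ell\geq1$. The Hermitian matrix $K_\ell(e_1,e_1)$ commutes with $\diag(1,v)$ for all $v\in\U(d-1)$. Hence it equals $\diag(a_{\ell,1},a_{\ell,2}I_{d-1})$ for some real $a_{\ell,1},a_{\ell,2}$. Every unit vector is of the form $ue_1$, so the identity
\[
K_\ell(z,w)=(a_{\ell,1}-a_{\ell,2})\inp zw^{\ell-1}zw^*+a_{\ell,2}\inp zw^\ell I_d
\]
holds when $z=w$ is a unit vector. By homogeneity it holds whenever $z=w$. It then holds everywhere, because a polynomial in $z,\bar w$ is determined by its restriction to $z=w$.
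\end{proof}

\section{Non-negative definite quasi-invariant kernels}

Let $\mathcal P_\ell$ be the space of homogeneous polynomials of degree $\ell$ on $\C^d$. We give it the Fischer--Fock inner product $\inp{z^\alpha}{z^\beta}=\alpha!\,\delta_{\alpha\beta}$, for which the adjoint of multiplication by $z_j$ is $\partial_j$. For $w\in\B$ and $\xi\in\C^d$, define $f_{w,\xi}\in\C^d\otimes\mathcal P_\ell$ by $f_{w,\xi}(z)=\inp zw^\ell\xi$. The multinomial theorem gives
\begin{equation}\label{rep}
\inp{f}{f_{w,\xi}}=\ell!\,\inp{f(w)}{\xi},\qquad f\in\C^d\otimes\mathcal P_\ell .
\end{equation}

\begin{lemma}\label{operator}
Let $F$ be a kernel and $L$ be an operator on $\C^d\otimes\mathcal P_\ell$ such that $F(z,w)\xi=(Lf_{w,\xi})(z)$ for all $z,w,\xi$. Then $F$ is non-negative definite if and only if $L\geq0$.
\end{lemma}

\begin{proof}
For a finite sum $f=\sum_j f_{w^{(j)},\xi^{(j)}}$, equation \eqref{rep} gives
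\[
\inp{Lf}{f}=\ell!\sum_{i,j}\inp{F(w^{(i)},w^{(j)})\xi^{(j)}}{\xi^{(i)}}.
\]
Every element of $\C^d\otimes\mathcal P_\ell$ is such a sum, since by \eqref{rep} only $0$ is orthogonal to all the $f_{w,\xi}$.
\end{proof}

\begin{prop}\label{positive}
A kernel of the form \eqref{one} is non-negative definite if and only if
\begin{equation}\label{ineq1}
a_{\ell,1}\geq0\quad\text{and}\quad a_{\ell,1}\leq(\ell+1)a_{\ell,2},\qquad \ell\geq0.
\end{equation}
A kernel of the form \eqref{two} is non-negative definite if and only if
\begin{equation}\label{ineq2}
a_{\ell,2}\geq0\quad\text{and}\quad (d-1)a_{\ell,2}\leq(\ell+d-1)a_{\ell,1},\qquad \ell\geq0.
\end{equation}
\end{prop}

\begin{proof}
By Lemma \ref{parts}, we may treat each $K_\ell$ separately. For $\ell=0$, both conditions say that $a_{0,2}\geq0$. Fix $\ell\geq1$ and define two maps on $\C^d\otimes\mathcal P_\ell$ by
\[
Rf=\sum_jz_jf_j\in\mathcal P_{\ell+1},\qquad Df=\sum_j\partial_jf_j\in\mathcal P_{\ell-1}.
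\]
Their adjoints are $R^*p=(\partial_1p,\ldots,\partial_dp)^\dagger$ and $D^*p=(z_1p,\ldots,z_dp)^\dagger$. Euler's identity for homogeneous polynomials gives
\[
RR^*=(\ell+1)I,\qquad DD^*=(\ell+d-1)I .
\]
Moreover, $R$ annihilates $z_1^{\ell-1}(z_2e_1-z_1e_2)$ and $D$ annihilates $z_1^\ell e_2$. So the spectrum of $R^*R$ is $\{0,\ell+1\}$ and that of $D^*D$ is $\{0,\ell+d-1\}$. Differentiating, we find
\begin{align*}
\big((R^*R-I)f_{w,\xi}\big)(z)&=\ell\inp zw^{\ell-1}\bar wz^\dagger\xi,\\
\big(D^*Df_{w,\xi}\big)(z)&=\ell\inp zw^{\ell-1}zw^*\xi .
\end{align*}

In the case \eqref{one}, Lemma \ref{operator} therefore applies to $K_\ell$ and the self-adjoint operator
\[
L=a_{\ell,2}I+\frac{a_{\ell,1}-a_{\ell,2}}{\ell}\,(R^*R-I).
\]
Its eigenvalues are $a_{\ell,1}$ and $\big((\ell+1)a_{\ell,2}-a_{\ell,1}\big)/\ell$, which gives \eqref{ineq1}. In the case \eqref{two}, the operator is
\[
L=a_{\ell,2}I+\frac{a_{\ell,1}-a_{\ell,2}}{\ell}\,D^*D .
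\]
Its eigenvalues are $a_{\ell,2}$ and $\big((\ell+d-1)a_{\ell,1}-(d-1)a_{\ell,2}\big)/\ell$, which gives \eqref{ineq2}.
\end{proof}

\section{Classification}

\subsection{The multipliers}
We start with an observation about roots of the identity matrix.

\begin{lemma}\label{roots}
Let $d\geq2$ and let $m$ be a non-zero integer. If $N=\{u\in\U(d):u^m=I_d\}$ is a subgroup of $\U(d)$, then $m=\pm1$.
\end{lemma}

\begin{proof}
Suppose that $|m|\geq2$. Put $\zeta=e^{2\pi i/m}$ and $r=\diag(\zeta,1,\ldots,1)$. Let $g_\theta$ be the rotation through the angle $\theta\in(0,\pi/2)$ in the first two coordinates. Since $r$ and $g_\theta rg_\theta^{-1}$ lie in $N$, so does $v_\theta=g_\theta rg_\theta^{-1}r^{-1}$. Now $v_\theta\neq I_d$, as $g_\theta$ does not commute with $r$. Hence some eigenvalue of $v_\theta$ is an $|m|$th root of unity other than $1$, and $\|v_\theta-I_d\|\geq|\zeta-1|$. This is absurd, because $v_\theta\to I_d$ as $\theta\to0$.
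\end{proof}

The next proposition contains both Lemma 5.5 and Lemma 5.6 of \cite{GKMP}.

\begin{prop}\label{mult}
Let $c:\U(d)\to\U(n)$ be an irreducible representation with $2\leq n\leq d$. Then $n=d$, and for some integer $k$, the representation $c$ is unitarily equivalent to $u\mapsto(\det u)^ku$ or to $u\mapsto(\det u)^k\bar u$.
\end{prop}

\begin{proof}
Apply (A) to the restriction of $c$ to the diagonal matrices, and call the resulting $n$ exponents $\mu\in\mathbb Z^d$ the weights. Every unitary matrix is unitarily diagonalizable. So if $u$ has the eigenvalues $t_1,\ldots,t_d$, then $c(u)$ has the eigenvalues $t^\mu$, where $\mu$ runs over the weights. Conjugation by permutation matrices shows that any rearrangement of the entries of a weight is again a weight.

If every weight were a constant vector, then $c$ would be trivial on $SU(d)$. By Schur's lemma $c(\lambda I_d)$ is scalar, so every $c(u)$ would be scalar, contrary to irreducibility and $n\geq2$. Hence some weight $\mu$ is not constant.

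Suppose that the value $\mu_1$ occurs $p$ times in $\mu$, so $1\leq p\leq d-1$. Then $\mu$ has $\binom dp q$ distinct rearrangements, where $q\geq1$ counts the rearrangements of the other $d-p$ entries. Consequently,
\[
d\leq\binom dp q\leq n\leq d .
\]
This forces $n=d$, $q=1$ and $p\in\{1,d-1\}$. In other words, $\mu$ takes two values, one of them exactly once, and its rearrangements are all the weights. Thus the weights are
\[
(k,\ldots,k)+me_j,\qquad 1\leq j\leq d,
\]
for some integers $k$ and $m\neq0$.

Put $c_0(u)=(\det u)^{-k}c(u)$. The unitary matrix $c_0(u)$ has the eigenvalues $t_1^m,\ldots,t_d^m$, so the kernel of the homomorphism $c_0$ is $\{u:u^m=I_d\}$. By Lemma \ref{roots}, $m=\pm1$. The character of $c_0$ is therefore $\tr u$ or $\tr\bar u$, and (B) finishes the proof.
\end{proof}

\subsection{The kernels}
Parts (a) and (b) below are \cite[Theorem 5.7]{GKMP}, and the converse is contained in \cite[Section 3]{GKMP}.

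\begin{theorem}\label{main}
Let $K:\B\times\B\to\mathcal M_n(\C)$ be a non-negative definite kernel, quasi-invariant with multiplier an irreducible representation $c:\U(d)\to\U(n)$.
\begin{enumerate}
\item[\rm(a)] If $n=d$, then there is $U\in\U(d)$ such that $UK(z,w)U^*$ either has the form \eqref{one} and satisfies \eqref{ineq1}, or has the form \eqref{two} and satisfies \eqref{ineq2}.
\item[\rm(b)] The case $1<n<d$ does not occur.
\end{enumerate}
Conversely, a kernel of the form \eqref{one} satisfying \eqref{ineq1}, or of the form \eqref{two} satisfying \eqref{ineq2}, is non-negative definite and quasi-invariant with multiplier $\bar u$ or $u$, respectively.
\end{theorem}

\begin{proof}
Let $d\geq2$. Part (b) is immediate from Proposition \ref{mult}. If $n=d$, that proposition gives $U\in\U(d)$ such that $Uc(u)U^*$ is $(\det u)^k\bar u$ or $(\det u)^ku$. Since $|\det u|=1$, the kernel $UKU^*$ is quasi-invariant with multiplier $\bar u$ or $u$. Lemma \ref{shape} and Proposition \ref{positive} now give (a). In the converse, quasi-invariance follows by substitution and non-negativity from Proposition \ref{positive}.

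If $d=1$, then (b) is vacuous. For $n=1$, quasi-invariance means that $K=\sum b_\ell(z\bar w)^\ell$. By Lemma \ref{parts}, whose proof is valid for $d=1$, this is non-negative definite exactly when all $b_\ell\geq0$. Taking $a_{\ell,1}=a_{\ell,2}=b_\ell$ gives (a). Conversely, both series reduce to $\sum a_{\ell,1}(z\bar w)^\ell$, and each of \eqref{ineq1}, \eqref{ineq2} implies $a_{\ell,1}\geq0$.
\end{proof}

We close with the origins of the ingredients. Bounding the dimension of a representation by the size of a Weyl group orbit is a standard device; see, for example, \cite{Lub,Mar}. The proof of Lemma \ref{roots} is an instance of the classical argument that a discrete normal subgroup of a connected group is central. One could also deduce $m=\pm1$ from the orthogonality of characters and the formula $\int_{\U(d)}|\tr u^m|^2\,du=\min(|m|,d)$ for $m\neq 0$, see \cite{DE}; looking at the kernel of $c_0$ avoids this integral. The maps $R$ and $D$ and their adjoints appear in \cite[Section 3]{GKMP}, where they define the four spaces mentioned in the introduction. Computing $RR^*$ and $DD^*$ makes it unnecessary to find the reproducing kernels of those spaces.

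\end{document}
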